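\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\ima}{Im}
\newcommand{\vbh}{\mathit{VBH}}
\newcommand{\bh}{\mathit{BH}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\bE}{\bar{\mathcal E}}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\diff}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title{Variational Bihamiltonian Cohomologies in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

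\begin{abstract}
We compute the variational bihamiltonian cohomology of a semisimple bihamiltonian structure of hydrodynamic type in every bidegree, on any coordinate box. It is concentrated in differential degrees $0,1,3,4$, and we give the number of functional parameters of each group. The same computation yields the full ordinary bihamiltonian cohomology for any number of dependent variables, and the cohomology of variational forms of every degree. As an application, we answer in the negative the question of Liu, Wang and Zhang whether the de Rham differential is a quasi-isomorphism, and we show that in differential degree at least two it gives an exact sequence instead.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the programme of Dubrovin and Zhang \cite{DZ} for classifying integrable hierarchies, the deformations of a bihamiltonian structure $(P_0,P_1)$ of hydrodynamic type are governed by the bihamiltonian cohomology groups $\bh^p_d$. Here $p$ is the super degree and $d$ is the differential degree. For a semisimple structure with $n$ dependent variables, the groups $\bh^2_{\geq2}$ were found in \cite{LZ05,DLZ}. They are parametrized by $n$ functions of one variable, the central invariants. Liu and Zhang \cite{LZ13} showed how to lift such computations from local functionals to their densities. Using this idea, Carlet, Posthuma and Shadrin proved that the deformations are unobstructed \cite{CPS}, and found all the groups for $n=1$ \cite{CPS1}. For $n\geq2$ the strongest result that we know of is due to Carlet, Kramer and Shadrin \cite[Theorem 2.14]{CKS}. In the range $d\geq2$ it leaves open the groups with
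\[
d\leq\max(3,n),\qquad d\leq p\leq d+n,\qquad (p,d)\neq(2,2).
\]

To treat flows that do not come from local functionals, Liu, Wang and Zhang \cite{LWZ1} replaced functionals by variational $1$-forms and obtained the variational bihamiltonian cohomology $\vbh^p_d$. They applied it to Virasoro symmetries \cite{LWZ2} and to reciprocal transformations \cite{LWZ3}; see also \cite{LW} for recent work in this setting. Their main theorem states that $\vbh^2_3$ is parametrized by $n$ functions of one variable, that $\vbh^1_2=0$, and that for $d\geq2$ the groups vanish outside a band of roughly $n^2$ bidegrees, which extends up to $d=n+3$. They asked whether the de Rham differential $\delta$ induces an isomorphism $\bh\to\vbh$. They also asked about the corresponding cohomology of variational $k$-forms.

In this paper we determine all these groups, for every $n,k,p$ and $d$. In particular, $\vbh^p_d$ vanishes for $d=2$ and for $d\geq5$, and the only nonzero groups $\bh^p_d$ with $d\geq2$ have $d=3$. The groups $\vbh^p_4$ are nonzero for $3\leq p\leq n+3$, so $\delta$ is not a quasi-isomorphism, even for the dispersionless KdV hierarchy.

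We start from the complex of \cite{LZ13} with differential $D_1-\la D_0$. The papers \cite{CPS,CKS,LWZ1} study it by spectral sequences, whereas we localize it in $\la$. Away from the discriminant $\prod_j(u^j-\la)=0$, the complex reduces to the de Rham complex of a Fuchsian connection, whose higher cohomology we show to vanish. Near the component $\la=u^j$, the pencil is the product of a constant structure and a scalar Lie--Poisson structure. This reflects the fact, familiar from Dubrovin's work on the intersection form \cite{Du}, that the local monodromy of the flat coordinates is a reflection. The scalar factor leads to a computation of Gelfand--Fuks type, which we carry out for all $k$ at once. None of the earlier computations of $\bh$ or $\vbh$ is used.

Sect.\,\ref{ms} fixes the notation and states the results, and Sect.\,\ref{pre} contains two preparatory lemmas. Sect.\,\ref{away} and Sect.\,\ref{near} treat the complex away from and near the discriminant. The two computations are combined in Sect.\,\ref{pos}. Differential degree zero is the subject of Sect.\,\ref{zero}, and Sect.\,\ref{con} lists what remains open.

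\section{Basic notions and main results}\label{ms}

Let $(P_0,P_1)$ be a semisimple bihamiltonian structure of hydrodynamic type. By \cite{Fe}, it has canonical coordinates $u^1,\dots,u^n$ in which $P_1-\la P_0$ is the Dubrovin--Novikov structure \cite{DN} of the contravariant metric
\[
g_\la^{il}=(u^i-\la)f^i(u)\,\delta^{il}.
\]
The functions $f^i$ do not vanish, and $g_\la$ is flat wherever it is nondegenerate. The flat metric of $P_0$ is $\eta^{il}=f^i\delta^{il}$. Throughout the paper we work on a box
\[
U=I_1\times\dots\times I_n,
\]
where the $I_j$ are pairwise disjoint open intervals. Every point has a basis of neighbourhoods of this form. We fix $a\in U$, denote by $\ell_j\cong I_j$ the line through $a$ parallel to the $j$-th axis, and write $\p_i=\p/\p u^i$.

We use the formalism of \cite[Sects.\,2, 3]{LWZ1}. The algebra $\E$ of differential forms on the jet space of $\Pi T^*U$ is freely generated over $C^\infty(U)$ by
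\[
u^{i,s+1},\quad\theta_i^s,\quad\delta u^{i,s},\quad\delta\theta_i^s\qquad(s\geq0).
\]
It has three gradations. The form degree $k$ counts the symbols $\delta$, the super degree $p$ counts the symbols $\theta$, and the differential degree $d$ counts $x$-derivatives. We write $\E^{k,p}_d$ for the homogeneous components and omit the indices that play no role. The parity of an element is $k+p$. This differs from the sign rule of \cite{LWZ1} only by signs depending on the degrees, which do not change the groups below.

The kernel of the total derivative $\p_x$ on $\E$ is $\R$. Put $\bE=\E/\p_x\E$, and denote the projection by $\int$. Then $\bE^0$ is the space of local functionals and $\bE^1$ is the space $\bar\Omega$ of \cite{LWZ1}. The odd derivations $D_0,D_1$ of $\E$ commute with $\p_x$, anticommute with $\delta$, and are determined by
\[
D_bu^i=\frac{\delta P_b}{\delta\theta_i},\qquad D_b\theta_i=\frac{\delta P_b}{\delta u^i},\qquad b=0,1.
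\]
This definition does not depend on the coordinates on $U$, provided that $\theta$ transforms as a covector. The $D_b$ raise $p$ and $d$ by one, and $D=D_1-\la D_0$ satisfies $D^2=0$. Define
\[
\bar H^{k,p}_d=\frac{\bE^{k,p}_d\cap\ker D_0\cap\ker D_1}{\bE^{k,p}_d\cap\ima D_0D_1},
\]
and define $H^{k,p}_d$ in the same way with $\E$ in place of $\bE$. Thus
\[
\bh^p_d=\bar H^{0,p}_d,\qquad\vbh^p_d=\bar H^{1,p}_d .
\]

Let $\mathcal C=\{v\in C^\infty(U)\mid D_0\int v=D_1\int v=0\}$ be the finite dimensional space of common Casimirs, and let
\[
\G=\bigoplus_{j=1}^nC^\infty(I_j).
\]
Binomial coefficients are zero outside their usual range.

\begin{Th}\label{main}
For all $p,d\geq0$ we have
\[
\vbh^p_d\cong\begin{cases}
\delta\mathcal C,&(p,d)=(0,0),\\
\G^{\binom n{p-1}+n\binom n{p-2}},&d=1,\\
\G^{\binom n{p-2}+(n-1)\binom n{p-3}},&d=3,\\
\G^{\binom n{p-3}},&d=4,\\
0,&\text{otherwise},
\end{cases}
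\qquad
\bh^p_d\cong\begin{cases}
\mathcal C,&(p,d)=(0,0),\\
\G^{\binom n{p-1}},&d=1,\\
\G^{\binom n{p-2}},&d=3,\\
0,&\text{otherwise}.
\end{cases}
\]
\end{Th}

This is the case $k\leq1$ of the next two theorems. Let $\nu_m(n)$ be the dimension of $\mathrm{Sym}^m\R^n$, with $\nu_m(n)=0$ for $m<0$.

\begin{Th}\label{thpos}
For $d\geq1$ we have $\bar H^{k,p}_d\cong\G^{r_k(p,d)}$, where $r_k(p,2)=0$ and
\begin{align*}
r_k(p,1)&=\nu_{k-1}(n)\binom n{p-k}+\nu_k(n)\binom n{p-k-1},\\
r_k(p,d)&=\nu_{k+2-d}(n-1)\binom n{p-k-1}+\nu_{k+3-d}(n-1)\binom n{p-k-2},\qquad d\geq3.
\end{align*}
For $d\geq2$, the recursion operator $[D_0\gamma]\mapsto[D_1\gamma]$ corresponds to multiplication by $u^j$ on each copy of $C^\infty(I_j)$.
\end{Th}

The exponents count functional parameters in the following sense. For $d\geq2$ the group is identified with a direct sum over $j$ of free $C^\infty(I_j)$-modules of rank $r_k(p,d)$. For $d=1$ the functions are initial data on the lines $\ell_j$ for a linear system of Darboux type, see Sect.\,\ref{deg1}.

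Consider the equivalence relation on $\{1,\dots,n\}$ generated by $i\sim l$ whenever $\p_lf^i\not\equiv0$. For an equivalence class $E$ put $\varpi_E=\sum_{i\in E}\delta u^i\,\delta\theta_i$.

\begin{Th}\label{thzero}
We have $\bar H^{0,0}_0=\mathcal C$ and $\bar H^{1,0}_0=\delta\mathcal C$, and the forms $\varpi_E$ are a basis of $\bar H^{2,1}_0$. All other groups $\bar H^{k,p}_0$ vanish.
\end{Th}

The last theorem answers the question about $\delta$ raised in \cite[Sect.\,7]{LWZ1}.

\begin{Th}\label{thdelta}
For $d\geq2$ the sequence
\[
0\to\bh^p_d\xrightarrow{\ \delta\ }\vbh^p_d\xrightarrow{\ \delta\ }\bar H^{2,p}_d\xrightarrow{\ \delta\ }\bar H^{3,p}_d\to\cdots
\]
is exact. The map $\bh^p_d\to\vbh^p_d$ fails to be surjective exactly when $3\leq p\leq n+3$ and either $d=4$, or $d=3$ and $n\geq2$.
\end{Th}

\section{Two preparatory lemmas}\label{pre}

Let $v^1,\dots,v^n$ be flat coordinates of a flat metric, in which it equals $\mathrm{diag}(\ve_1,\dots,\ve_n)$ with $\ve_\alpha=\pm1$. Let $\sigma_\alpha$ be the dual odd variables. The differential of the associated Hamiltonian structure $P$ is given by
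\[
D_Pv^\alpha=\ve_\alpha\sigma_\alpha^1,\qquad D_P\sigma_\alpha=0.
\]
Define two odd derivations $h,h'$, which vanish on functions and on all generators not listed, by
\begin{align}
h\sigma_\alpha^s&=\ve_\alpha v^{\alpha,s}\quad(s\geq0),&h\,\delta\sigma_\alpha^s&=-\ve_\alpha\delta v^{\alpha,s}\quad(s\geq0),\label{h}\\
h'\sigma_\alpha^{s+1}&=\ve_\alpha v^{\alpha,s}\quad(s\geq1),&h'\delta\sigma_\alpha^{s+1}&=-\ve_\alpha\delta v^{\alpha,s}\quad(s\geq0).\label{hp}
\end{align}
Evaluating on the generators, we find
\begin{equation}\label{hom}
[D_P,h]=\p_x,\qquad[D_P,h']=N,
\end{equation}
where $N$ is the derivation that counts the generators occurring on either side of \eqref{hp}. Hence the complex is homotopy equivalent to $\ker N$. This kernel is generated by the functions, the elements $D_Pv^\alpha$, and the algebra
\[
V_n=\textstyle\bigwedge[\sigma_1,\dots,\sigma_n]\otimes\R[\delta\sigma_1,\dots,\delta\sigma_n],\qquad\dim V_n^{k,p}=\nu_k(n)\binom n{p-k}.
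\]
So $\ker N$ is the de Rham complex with coefficients in $V_n$, and $d$ is the de Rham degree.

The following lemma is well known, cf.\ \cite[Sect.\,3]{LWZ1}.

\begin{Lem}\label{single}
The complexes $(\E,D_0)$ and $(\bE,D_0)$ are exact in degrees $d\geq1$. The kernel of $D_0$ on $\E_0$ is the algebra $V_n$ built on flat coordinates of $\eta$.
\end{Lem}
\begin{proof}
Since $U$ is simply connected, flat coordinates exist on $U$, at least as a local diffeomorphism to $\R^n$. The statements on $\E$ follow from the Poincar\'e lemma. Suppose that $D_0\omega=\p_x\gamma$ with $\omega,\gamma\in\E_d$ and $d\geq1$. Then $D_0\gamma=0$, so $\gamma=D_0\gamma'$. Now $\omega-\p_x\gamma'$ is closed, hence exact.
\end{proof}

For a complex $C$ we write $H_d(C)$ for its cohomology in differential degree $d$. A subscript $\leq m$ refers to the degree in $\la$. Let $K\subset(\E[\la],D)$ be the subcomplex with
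\[
K_d=\E_d[\la]_{\leq d-1}.
\]
The next lemma is a variant of \cite[Lemma 4.4]{LZ13}. The bound on the degree allows us to include $d=1$.

\begin{Lem}\label{lam}
The natural map $H_d\to H_d(K)$ is bijective for $d\geq1$. For $d\geq2$, so are the maps $H_d\to H_d(\E[\la])$ and $\bar H_d\to H_d(\bE[\la])$.
\end{Lem}
\begin{proof}
For $d=1$ this is the definition, because $K_0=0$. Let $d\geq2$, and consider any of the three complexes. If a cocycle has degree $m\geq1$ in $\la$, its leading coefficient is $D_0$-closed, so it equals $D_0\gamma$ by Lemma \ref{single}. Adding $D(\la^{m-1}\gamma)$ lowers the degree. Hence every class has a representative $\omega$ independent of $\la$.

If $\omega=D\gamma$, the same procedure makes $\gamma$ independent of $\la$, since $d-1\geq1$. Then $D_0\gamma=0$, so $\gamma=D_0\gamma'$ and $\omega=D_1D_0\gamma'$. Conversely, $D_1D_0\gamma'=D(D_0\gamma')$.
\end{proof}

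\section{The cohomology away from the discriminant}\label{away}

\subsection{A Poincar\'e lemma for Fuchsian systems}
Let $W$ be a finite dimensional vector space and let $A_i,B_i\in C^\infty(U,\mathrm{End}\,W)$. Assume that the operators
\begin{equation}\label{T}
T_i=(u^i-\la)(\p_i+A_i)+B_i,\qquad i=1,\dots,n,
\end{equation}
on $C^\infty(U,W)[\la]$ commute. Let $e_1,\dots,e_n$ be odd variables, and let $e_E$ be the ordered product of the $e_i$ with $i\in E$. Consider the complex
\begin{equation}\label{L}
L_d=\bigoplus_{|E|=d}e_E\,C^\infty(U,W)[\la]_{\leq d-1}
\end{equation}
with differential $\sum_ie_iT_i$. In degree one, the following result is an instance of Darboux's theorem on overdetermined systems, as used by Tsarev \cite{Ts}. What we need in addition is the vanishing in higher degrees.

\begin{Prop}\label{fuchs}
We have $H_d(L)=0$ for $d\neq1$, and the map
\[
H_1(L)\to\bigoplus_{j=1}^nC^\infty(I_j,W),\qquad\sum_je_j\omega_j\mapsto(\omega_j|_{\ell_j})_j
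\]
is bijective.
\end{Prop}
\begin{proof}
Put $\X=C^\infty(U,W)$, and let $J_i=\int_{a^i}^{u^i}$ denote integration in $u^i$. We shall use the following fact:
\begin{equation}\label{volt}
1+\textstyle\sum_iM_iJ_i\ \text{ is bijective on $\X$ for any }M_i\in C^\infty(U,\mathrm{End}\,W).
\end{equation}
Indeed, fix $r$ and a compact box containing $a$, and equip the $C^r$ functions on this box with the norm
\[
\max_{|\mu|\leq r}\,C^{-|\mu|}\sup e^{-C\sum_i|u^i-a^i|}\,|\p^\mu F|.
\]
Then $J_i$ has norm at most $1/C$, and $M_i$ is bounded uniformly in $C\geq1$. For large $C$ the Neumann series converges. By uniqueness, the solutions obtained for different $r$ and different boxes agree.

The coefficient of $\la^2$ in $[T_i,T_l]=0$ shows that the connection $\p_i+A_i$ is flat. After a change of frame we may assume that $A_i=0$. We use induction on $n$, the complex being zero for $n=0$. Setting $u^n=a^n$ and $e_n=0$ defines a surjective chain map $L\to L'$, where $L'$ is the complex of $T_1,\dots,T_{n-1}$ on the hyperplane $u^n=a^n$. Let $L''$ be the kernel. By the long exact sequence, it suffices to prove that $H_d(L'')=0$ for $d\neq1$, and that $\omega\mapsto\omega_n|_{\ell_n}$ is an isomorphism $H_1(L'')\to C^\infty(I_n,W)$.

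Let $\X_0=J_n\X$ be the space of functions vanishing at $u^n=a^n$. The elements of $L''$ have the form $\omega'+e_n\omega''$, where $\omega',\omega''$ do not contain $e_n$ and $\omega'$ has coefficients in $\X_0[\la]$. We have
\[
T_nJ_n=\Lambda-\la,\qquad\text{where}\quad\Lambda=u^n+B_nJ_n .
\]
Put $\mathrm{ev}(\sum\la^rF_r)=\sum\Lambda^rF_r$. Division by $\la-\Lambda$ shows that for every $m\geq0$ the sequence
\[
0\to\X_0[\la]_{\leq m-1}\xrightarrow{\ T_n\ }\X[\la]_{\leq m}\xrightarrow{\ \mathrm{ev}\ }\X\to0
\]
is exact. The operators $\la$ and $T_i$ with $i<n$ preserve $\X_0[\la]$ and commute with $T_n$. So they induce commuting operators on $\X$, namely $\Lambda$ and
\[
\bar T_i=(u^i-\Lambda)\p_i+B_i .
\]
It follows that $\omega'+e_n\omega''\mapsto\mathrm{ev}(\omega'')$ is a quasi-isomorphism from $L''$ to the Koszul complex of $\bar T_1,\dots,\bar T_{n-1}$ on $\X$, shifted by one.

For $i<n$ the function $u^i-u^n$ does not vanish, so $u^i-\Lambda$ is invertible by \eqref{volt}. These operators commute with each other, and $u^i-\Lambda$ commutes with $\bar T_l$ for $l\neq i$. Rescaling $e_E$ by $\prod_{i\in E}(u^i-\Lambda)$, we pass to the Koszul complex of the commuting operators
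\[
\bar\nabla_i=(u^i-\Lambda)^{-1}\bar T_i=\p_i+(u^i-\Lambda)^{-1}B_i,\qquad i<n.
\]
The problem $\bar\nabla_iF=G$, $F|_{u^i=a^i}=F_0$ has a unique solution for any $G$ and $F_0$. To see this, write $F=F_0+J_iY$. The equation becomes
\[
\bigl(u^i-u^n-B_nJ_n+B_iJ_i\bigr)Y=(u^i-\Lambda)G-B_iF_0,
\]
and \eqref{volt} applies.

Thus $\bar\nabla_{n-1}$ is surjective, and restriction identifies its kernel with the functions on $u^{n-1}=a^{n-1}$. The other $\bar\nabla_i$ act on these functions by the same formulae. Repeating this step, we see that the Koszul cohomology lies in degree zero, and that restriction to $\ell_n$ identifies it with $C^\infty(I_n,W)$. This proves the claim about $L''$.
\end{proof}

\subsection{The localized complex}\label{loc}
Let $\Delta=\prod_j(u^j-\la)$ and $R=C^\infty(U)[\la,\Delta^{-1}]$. Denote by $R_{\leq m}$ the elements that are $O(\la^m)$ as $\la\to\infty$. Define a complex $(K',D)$ by
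\[
K'_d=R_{\leq d-1}\otimes\E_d,
\]
the tensor product being over $C^\infty(U)$. Since the functions $u^i-u^j$ are invertible, partial fractions give an exact sequence
\begin{equation}\label{ses}
0\to K\to K'\to Q=\bigoplus_{j=1}^nQ_j\to0,
\end{equation}
where $Q_j$ is the complex of polar parts at $\la=u^j$.

The Christoffel symbols of $g_\la$ vanish when their three indices are distinct. For $l\neq i$ the others are
\begin{equation}\label{chr}
\Gamma^i_{ii}=-\frac1{2(u^i-\la)}-\frac{\p_if^i}{2f^i},\qquad
\Gamma^i_{il}=-\frac{\p_lf^i}{2f^i},\qquad
\Gamma^l_{ii}=\frac{u^l-\la}{u^i-\la}\cdot\frac{f^l\p_lf^i}{2(f^i)^2}.
\end{equation}
They lie in $R_{\leq0}$, and at $\la=\infty$ they become the Christoffel symbols of $\eta$. Put
\[
\beta_i=\delta\theta_i-\sum_{l,m}\Gamma^l_{im}\,\delta u^m\theta_l,\qquad
W=\textstyle\bigwedge[\theta_1,\dots,\theta_n]\otimes\R[\beta_1,\dots,\beta_n].
\]
The homogeneous components of $W$ have the same dimensions as those of $V_n$, and we treat them one at a time. Let $\nabla$ be the connection on $W$ that acts by derivations, with $\nabla_i\theta_l=\sum_m\Gamma^m_{il}\theta_m$ and $\nabla_i\beta_l=\sum_m\Gamma^m_{il}\beta_m$. It is flat, so the operators $T_i=(u^i-\la)\nabla_i$ commute.

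By \eqref{chr}, $T_i$ has the form \eqref{T}. Here $\p_i+A_i$ is the Levi-Civita connection of $\eta$, and $B_i$ is the derivation given by
\begin{equation}\label{B}
B_i\theta_l=0\quad(l\neq i),\qquad
B_i\theta_i=-\frac12\theta_i+\sum_{l\neq i}\frac{(u^l-u^i)f^l\p_lf^i}{2(f^i)^2}\,\theta_l,
\end{equation}
and by the same formulae for the $\beta_l$. Hence $B_i$ is diagonalizable at each point, its eigenvalues are nonpositive, and its kernel consists of the elements that do not contain $\theta_i$ or $\beta_i$.

\begin{Prop}\label{red}
The substitution $e_i=Du^i/(u^i-\la)$ defines a quasi-isomorphism from the complex \eqref{L} of these operators to $K'$.
\end{Prop}
\begin{proof}
Near a point where $\Delta\neq0$, choose flat coordinates $v^\alpha$ of $g_\la$ and put
\[
X^{i,s}=\sum_\alpha\diff{u^i}{v^\alpha}v^{\alpha,s}\quad(s\geq1),\qquad
Y_i^s=\sum_\alpha\diff{v^\alpha}{u^i}\sigma_\alpha^s\quad(s\geq0).
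\]
Define $\tilde X^{i,s}$ and $\tilde Y_i^s$ for $s\geq0$ in the same way from $\delta v^{\alpha,s}$ and $\delta\sigma^s_\alpha$. These elements are the iterated covariant $x$-derivatives of $u^{i,1}$, $\theta_i$, $\delta u^i$ and $\beta_i$. So they do not depend on the flat coordinates, and they belong to $R_{\leq0}\otimes\E$. They are obtained from $u^{i,s},\theta_i^s,\delta u^{i,s},\delta\theta_i^s$ by a unitriangular substitution, so they generate $R_{\leq0}\otimes\E$ freely over $R_{\leq0}$.

In terms of these generators, the derivation \eqref{hp} reads
\[
h'Y_i^{s+1}=\frac{X^{i,s}}{(u^i-\la)f^i}\quad(s\geq1),\qquad
h'\tilde Y_i^{s+1}=-\frac{\tilde X^{i,s}}{(u^i-\la)f^i}\quad(s\geq0).
\]
It lowers both $d$ and the degree in $\la$ by one, so it preserves $K'$. By \eqref{hom}, $K'$ is homotopy equivalent to its subcomplex $\ker N$. We have $e_i=f^iY_i^1$ and $De_i=0$. Moreover $DF=\sum_iDu^i\,\nabla_iF$ for $F\in R\otimes W$, as one sees in flat coordinates. Therefore
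\[
(\ker N)_d=\bigoplus_{|E|=d}e_E\,R_{\leq d-1}\otimes W,\qquad D=\sum_ie_iT_i .
\]

The quotient $\ker N/L$ is the direct sum over $j$ of the Koszul complexes of $T_1,\dots,T_n$ on $W$-valued polar parts at $\la=u^j$. The operator $T_j$ preserves the filtration by pole order. It acts on the graded piece of order $m\geq1$ as $B_j-m$, which is invertible. So $T_j$ is bijective on these polar parts, and the Koszul complex is acyclic.
\end{proof}

\section{The cohomology near the discriminant}\label{near}

\subsection{The scalar model}
Consider the Hamiltonian structure $\int w\phi\phi_1$, whose contravariant metric is $2w$. In this subsection, subscripts of generators denote $x$-derivatives. Put $\zeta=\delta w$ and $\xi=\delta\phi$, and let
\[
S=\R[w_s,\xi_s]\otimes\textstyle\bigwedge[\phi_s,\zeta_s]\qquad(s\geq0),\qquad S'=S[w^{-1}].
\]
The differential commutes with $\p_x$ and is given by
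\begin{align*}
Dw&=\phi w_1+2\phi_1w,&D\zeta&=\phi\zeta_1+2\phi_1\zeta-w_1\xi-2w\xi_1,\\
D\phi&=\phi\phi_1,&D\xi&=\phi\xi_1-\phi_1\xi .
\end{align*}
We have $[D,\p/\p\phi]=\p_x$. The derivation $[D,\p/\p\phi_1]$ multiplies $w_s$ and $\zeta_s$ by $s+2$, and multiplies $\phi_s$ and $\xi_s$ by $s-1$. We call its eigenvalues weights. Since it is homotopic to zero, only the part of weight zero contributes to the cohomology. This is the usual device of Gelfand--Fuks theory \cite{Fu}, and the same weights, halved, appear in \cite{CPS1,CKS,LWZ1}.

Introduce the following elements of $S[\xi^{-1}]$:
\[
c=w\xi^2+\zeta\phi\xi,\quad\tau=\phi/\xi,\quad\chi=\phi_1-\tau\xi_1,\quad
\Phi_m=\phi\phi_1\phi_2\,\xi_1^m,\quad\Psi_m=\phi\phi_2\,\xi_1^m .
\]
Note that $c\tau=w\phi\xi$ lies in $S$. The part of $S$ free of the $w_s$ and $\zeta_s$ is the cochain complex of formal vector fields on the line with values in the symmetric algebra of the coadjoint module. Its cohomology is known, see \cite{Kh} and the references there, and accounts for the classes $\Phi_m,\Psi_m$ below. We need the whole of $S$.

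\begin{Lem}\label{scalar}
A basis of $H(S)$ is given by the classes of
\begin{align*}
&1,\ c^m,\ c^m\tau\quad(m\geq1)&&\text{in degree }d=0,\\
&c^m\chi,\ c^m\tau\chi\quad(m\geq1)&&\text{in degree }d=1,\\
&\Phi_m,\ \Psi_{m+1}\quad(m\geq0)&&\text{in degree }d=m+3.
\end{align*}
Moreover, $\delta[\Phi_m]=-\frac{m+2}{m+1}[\Psi_{m+1}]$.
\end{Lem}
\begin{proof}
Put $y=1/\xi$ and $b=-\zeta\xi$. The formulae for $D$ give
\[
Dy=\tau_1,\qquad D\tau=0,\qquad Db=c_1,\qquad Dc=0 .
\]
Conversely, $\xi=1/y$, $\phi=\tau/y$, $\zeta=-by$ and $w=y^2c+yb\tau$. So $S[\xi^{-1}]$ is freely generated by $y^{\pm1},\tau,b,c$ and their derivatives. The pairs $(y_s,\tau_{s+1})$ with $s\geq1$ and $(b_s,c_{s+1})$ with $s\geq0$ are contractible. The pair $(y^{\pm1},\tau_1)$ contributes the classes $1$ and $Dy/y=\chi$. Hence
\[
H(S[\xi^{-1}])=\R[c]\otimes\textstyle\bigwedge[\tau,\chi].
\]

The quotient $S[\xi^{-1}]/S$ is spanned by the monomials containing a negative power of $\xi$, and such a power has weight at least $1$. The only other generator of negative weight is $\phi$, which is odd and has weight $-1$. So the part of weight zero has the basis $\tau\xi_1^m$, $\tau\phi_1\xi_1^m$ with $m\geq0$. From $D\phi_1=\phi\phi_2$ and $D\xi_1=\phi\xi_2-\phi_2\xi$ we obtain
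\begin{equation}\label{conn}
D(\tau\xi_1^m)=m\Psi_{m-1},\qquad D(\tau\phi_1\xi_1^m)=-m\Phi_{m-1}.
\end{equation}
The right hand sides lie in $S$, so these elements form a basis of $H(S[\xi^{-1}]/S)$.

The map $H(S[\xi^{-1}])\to H(S[\xi^{-1}]/S)$ sends $\tau,\chi,\tau\chi$ to $\tau,-\tau\xi_1,\tau\phi_1$. The other basis elements, which are $1$ and the multiples of $c$, lie in $S$. The long exact sequence and \eqref{conn} now give the stated basis.

Finally, $\delta\tau=1$, so $\delta(\tau\phi_1\xi_1^{m+1})=\phi_1\xi_1^{m+1}-\tau\xi_1^{m+2}$. Applying $D$ and using \eqref{conn}, we get
\[
(m+1)\,\delta\Phi_m=D(\phi_1\xi_1^{m+1})-(m+2)\Psi_{m+1}.\qedhere
\]
\end{proof}

\begin{Lem}\label{polar}
We have $H_d(S')=0$ for $d\geq2$ and $H_0(S'/S)=0$. The space $H_1(S'/S)$ is one dimensional and is spanned by $Dw/w$.
\end{Lem}
\begin{proof}
Adjoin $v=\sqrt{2w}$ and put $\sigma=v\phi$. Then $Dv=\sigma_1$ and $D\sigma=0$, so by \eqref{hom} the cohomology of $S'[v]$ is $V_1\otimes\bigwedge[Dw/w]$. The complex $S'$ is the part invariant under $(v,\sigma)\mapsto(-v,-\sigma)$. Since $(\delta\sigma)^2=2c$ and $\sigma\,\delta\sigma=2c\tau$, a basis of $H(S')$ consists of $1,c^m,c^m\tau$ with $m\geq1$ and their products with $Dw/w$.

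A direct computation gives $2\chi=Dw/w+D(\zeta\tau/w)$. Hence for $m\geq1$ we have in $S'$
\[
2c^m\chi=c^m\frac{Dw}w+D\Bigl(\frac{c^m\zeta\tau}w\Bigr),\qquad2c^m\tau\chi=c^m\tau\,\frac{Dw}w .
\]
By Lemma \ref{scalar}, the map $H_0(S)\to H_0(S')$ is bijective, and $H_1(S)\to H_1(S')$ is injective with cokernel spanned by $Dw/w$. Since $H_2(S)=0$, the long exact sequence gives the claim.
\end{proof}

\subsection{The splitting of the pencil}
Fix $j$, and put $z=u^j-\la$ and $U'=\prod_{m\neq j}I_m$. Let $\hat R_j=C^\infty(U)[[z]]$ be the ring of Taylor series along the hypersurface $\la=u^j$ in $U\times\R$. Using $\la\in I_j$ and $u'\in U'$ as coordinates on this hypersurface, we can also write $\hat R_j=C^\infty(I_j\times U')[[z]]$. Derivatives in $u$ are always taken at fixed $\la$, and $\delta\la=0$. Put
\[
\hat K_j=\hat R_j\otimes\E,\qquad\hat K_j'=\hat K_j[z^{-1}],
\]
the tensor product being taken in each degree. Laurent expansion maps $K'$ to $\hat K_j'$ and identifies $Q_j$ with $\hat K'_j/\hat K_j$.

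\begin{Lem}\label{normal}
There are elements $w$ and $v^m$, $m\neq j$, of $\hat R_j$ such that $w/z$ is a unit, the Jacobian matrix of $(w,v^m)$ with respect to $u$ is invertible over $\hat R_j$, and
\[
g_\la(dw,dw)=2w,\qquad g_\la(dw,dv^m)=0,\qquad g_\la(dv^m,dv^l)=\ve_m\delta^{ml},\quad\ve_m=\pm1 .
\]
\end{Lem}
\begin{proof}
For $\la\in I_j$, substitute $u^j=\la+t^2$. The covariant metric becomes
\[
\frac{4\,dt^2}{f^j}+\sum_{m\neq j}\frac{(du^m)^2}{(u^m-\la)f^m}.
\]
It is smooth and nondegenerate on the box $\{(t,u')\mid\la+t^2\in I_j,\ u'\in U'\}$. It is flat for $t\neq0$, hence everywhere, and the reflection $t\mapsto-t$ is an isometry.

Let $v^1,\dots,v^n$ be the orthonormal flat coordinates that vanish at $(0,a')$, where $a'=(a^m)_{m\neq j}$, and whose differentials at this point are positive multiples of $dt$ for $v^j$ and of $du^m$ for $v^m$. They depend smoothly on $\la$. By uniqueness, $v^j$ is odd in $t$ and the other $v^m$ are even. The Jacobian matrix at $t=0$ is therefore block diagonal, so $\p v^j/\p t\neq0$ and $(\p v^m/\p u^l)_{m,l\neq j}$ is invertible there.

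The Taylor series of $w=\ve_j(v^j)^2/2$ and of the $v^m$ with $m\neq j$ are series in $t^2=z$. They have the required properties.
\end{proof}

Let $\phi$ and $\sigma_m$ be the odd variables dual to $w$ and $v^m$. For $t>0$, the structure $P_1-\la P_0$ is the sum of the scalar model in $(w,\phi)$ and a constant structure in $(v^m,\sigma_m)$. Passing to Taylor series, we see that $D$ has this form on $\hat K_j$. Adding $\p/\p\phi$ to the derivation \eqref{h} of the constant factor, we obtain an $\hat R_j$-linear derivation $\hat h$ of $\hat K_j$ with
\begin{equation}\label{hhat}
[D,\hat h]=\p_x .
\end{equation}

\begin{Prop}\label{local}
Let $V_{n-1}$ be generated by $\sigma_m,\delta\sigma_m$ with $m\neq j$, and regard $C^\infty(I_j)$ as functions of $\la$. Multiplication gives isomorphisms
\begin{align*}
H(\hat K_j)&\cong C^\infty(I_j)\otimes V_{n-1}\otimes H(S),\\
H(\hat K'_j)&\cong C^\infty(I_j)\otimes V_{n-1}\otimes H(S'),\\
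H(Q_j)&\cong C^\infty(I_j)\otimes V_{n-1}\otimes H(S'/S).
\end{align*}
\end{Prop}
\begin{proof}
By Lemma \ref{normal}, the derivations $\p/\p w$ and $\p/\p v^m$ act on $\hat R_j$. Let $\hat R^0_j$ be the kernel of $\p/\p w$. Taylor's formula gives $\hat R_j=\hat R_j^0[[w]]$, and setting $z=0$ identifies $\hat R^0_j$ with $C^\infty(I_j\times U')$. Under this identification, the $\p/\p v^m$ form a commuting frame along $U'$.

Let $\M_j$ be the subcomplex generated over $\hat R_j^0$ by $v^{m,s+1},\sigma_m^s,\delta v^{m,s},\delta\sigma_m^s$ with $m\neq j$ and $s\geq0$. By \eqref{hom} and the Poincar\'e lemma on $U'$ with the parameter $\la$, we have $H(\M_j)=C^\infty(I_j)\otimes V_{n-1}$.

In each degree, $\hat K_j$ and $\hat K'_j$ are the $w$-adic completions of $\M_j\otimes_\R S$ and $\M_j\otimes_\R S'$. The operator $[D,\p/\p\phi_1]$ is invertible on the part of nonzero weight. The part of weight zero involves only finitely many powers of $w$ in each degree, so it is not affected by the completion. The K\"unneth formula gives all three statements.
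\end{proof}

\section{The cohomology groups of positive differential degree}\label{pos}

\subsection{The cohomology of densities}
By Propositions \ref{fuchs} and \ref{red},
\begin{equation}\label{Kp}
H_1(K')\cong\bigoplus_jC^\infty(I_j,W),\qquad H_d(K')=0\quad(d\neq1).
\end{equation}
We call the functions $\omega_j|_{\ell_j}$ the initial data of a class in $H_1(K')$. By Lemma \ref{polar} and Proposition \ref{local},
\begin{equation}\label{Qlow}
H_0(Q_j)=0,\qquad H_1(Q_j)=C^\infty(I_j,V_{n-1})\cdot[Dw/w].
\end{equation}

\begin{Lem}\label{res}
There are surjective linear maps $\pi_j(\la)\colon W\to V_{n-1}$, smooth in $\la\in I_j$, such that $H_1(K')\to H_1(Q_j)$ sends the class with initial data $(\omega_i|_{\ell_i})_i$ to $\pi_j(\omega_j|_{\ell_j})\cdot[Dw/w]$.
\end{Lem}
\begin{proof}
Put $\tilde\xi=\xi+\zeta\phi/(2w)$. Recall that $\beta_i=\tilde Y^0_i$, and that $w=\ve_j(v^j)^2/2$. This gives, in $\hat K'_j$,
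\[
\theta_i=\diff w{u^i}\phi+\sum_{m\neq j}\diff{v^m}{u^i}\sigma_m,\qquad
\beta_i=\diff w{u^i}\tilde\xi+\sum_{m\neq j}\diff{v^m}{u^i}\delta\sigma_m .
\]
The Jacobian matrix is invertible, so $\hat R_j\otimes W$ is the direct sum of $\hat R_j\otimes V_{n-1}$ and the ideal generated by $\phi$ and $\tilde\xi$. Define $\pi_j$ by setting $\phi=\tilde\xi=z=0$ and $u'=a'$. It is surjective.

The elements $e_i$ with $i\neq j$ and the element $e_j-Dw/w$ are $\hat R_j$-linear combinations of $Dw$ and the $Dv^m$. Grade $\hat K'_j$ by the value of $p-d$ in the factor $S'$. The differential preserves this gradation. The elements $\phi,\tilde\xi$ have degree one, while $w$, $Dw$ and $\M_j$ have degree zero. By \eqref{Qlow}, $H_1(Q_j)$ lies in degree zero.

So for a cocycle $\sum e_i\omega_i\in L_1$ we may discard the components of the $\omega_i$ in the ideal. What remains is congruent modulo $\hat K_j$ to $(Dw/w)\rho$. Here $\rho\in\hat R^0_j\otimes V_{n-1}$ is obtained from $\omega_j$ by setting $\phi=\tilde\xi=z=0$. Since this is a cocycle of $Q_j$, we have $D\rho=0$. Thus $\rho$ does not depend on $u'$ and equals $\pi_j(\omega_j|_{\ell_j})$. The sign produced by moving $Dw/w$ to the right can be absorbed into $\pi_j$.
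\end{proof}

Put $\mu_k(q)=\dim V_n^{k,q}-\dim V_{n-1}^{k,q}$.

\begin{Prop}\label{dens}
The following statements hold.
\begin{enumerate}
\item[\rm i)] The initial data identify $H^{k,p}_1$ with the direct sum over $j$ of the spaces of sections over $I_j$ of the bundles $\ker\pi_j\cap W^{k,p-1}$. Thus $H_1^{k,p}\cong\G^{\mu_k(p-1)}$.
\item[\rm ii)] We have $H_2=0$.
\item[\rm iii)] For $d\geq2$, the natural map $H_d(\E[\la])\to\bigoplus_jH_d(\hat K_j)$ is bijective.
\end{enumerate}
\end{Prop}
\begin{proof}
By \eqref{Kp}, \eqref{Qlow} and Lemma \ref{lam}, the long exact sequence of \eqref{ses} begins with
\[
0\to H_1\to H_1(K')\to H_1(Q)\to H_2\to0 .
\]
The middle map is surjective by Lemma \ref{res}, which also describes its kernel. This proves i) and ii). Since $H_2(S)=0$, it also proves iii) for $d=2$.

Let $d\geq3$. The connecting map $H_{d-1}(Q)\to H_d(K)$ is bijective by \eqref{Kp}. The connecting map $H_{d-1}(Q_j)\to H_d(\hat K_j)$ is bijective by Lemma \ref{polar} and Proposition \ref{local}. Now iii) follows from the naturality of connecting maps and from Lemma \ref{lam}.
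\end{proof}

\subsection{Differential degree at least two}

\begin{proof}[Proof of Theorem \ref{thpos} for $d\geq2$]
For $C=\E[\la]$ or $C=\hat K_j$, let $\mathrm{Cone}(C)^p_d=C^p_d\oplus C^{p+1}_d$, with differential
\[
(\omega,\gamma)\mapsto(D\omega-\p_x\gamma,\,-D\gamma).
\]
Since $\p_x$ is injective except on constants, the map $(\omega,\gamma)\mapsto\int\omega$ identifies the cohomology of $\mathrm{Cone}(\E[\la])$ with that of $\bE[\la]$ for $d\geq2$. By Lemma \ref{lam}, the latter is $\bar H_d$.

The map $\mathrm{Cone}(\E[\la])\to\bigoplus_j\mathrm{Cone}(\hat K_j)$ is bijective on $H_d$ for $d\geq2$. For $d=2$ both sides vanish, and for $d\geq3$ this follows from Proposition \ref{dens} iii) and the five lemma. By \eqref{hhat}, the substitution $(\omega,\gamma)\mapsto(\omega-\hat h\gamma,\gamma)$ splits $\mathrm{Cone}(\hat K_j)$ into two copies of $\hat K_j$. We obtain an $\R[\la]$-linear isomorphism
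\begin{equation}\label{split}
\bar H^{k,p}_d\cong\bigoplus_{j=1}^n\Bigl(H^{k,p}_d(\hat K_j)\oplus H^{k,p+1}_d(\hat K_j)\Bigr),\qquad d\geq2 .
\end{equation}

For $d\geq3$, the space $H_d(S)$ has the basis $\Psi_{d-2}$, $\Phi_{d-3}$. These classes have super degree $d$, and form degrees $d-2$ and $d-3$ respectively. By Proposition \ref{local}, $H^{k,p}_d(\hat K_j)$ is a free $C^\infty(I_j)$-module of rank
\[
\nu_{k+2-d}(n-1)\binom{n-1}{p-k-2}+\nu_{k+3-d}(n-1)\binom{n-1}{p-k-3}.
\]
The sum of the ranks for $p$ and $p+1$ is $r_k(p,d)$. Finally, $[D_1\gamma]=\la[D_0\gamma]$, and $\la$ acts on $C^\infty(I_j)$ as the coordinate function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdelta}]
On $H_d(\hat K_j)=C^\infty(I_j)\otimes V_{n-1}\otimes H_d(S)$, the map $\delta$ is $C^\infty(I_j)$-linear and acts as the tensor product differential. For $d\geq2$ the complex $(H_d(S),\delta)$ is acyclic by Lemma \ref{scalar}, and hence so is $(H_d^{\bullet,p},\delta)$. By \eqref{split}, the long exact sequence of the cone breaks into short exact sequences
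\begin{equation}\label{short}
0\to H^{\bullet,p}_d\to\bar H^{\bullet,p}_d\to H^{\bullet,p+1}_d\to0,
\end{equation}
which are compatible with $\delta$ up to sign. So the middle complex is acyclic as well.

In particular, $\delta\colon\bh^p_d\to\vbh^p_d$ is surjective if $\vbh^p_d=0$ or $\bar H^{2,p}_d=0$. By the formulae for $r_1$ and $r_2$, this covers all the cases not listed in the theorem. In the listed cases $r_0(p,d)<r_1(p,d)$. The map $\delta$ is induced by $C^\infty(I_j)$-linear maps on $\mathrm{Cone}(\hat K_j)$, so it cannot be surjective.
\end{proof}

\begin{Ex}
For the dispersionless KdV hierarchy, $P_1-\la P_0=\frac12\int(u-\la)\theta\theta^1$, and we can take $w=2(u-\la)$ and $\phi=\theta/2$. The form $\theta\theta^1\theta^2\delta\theta^1$ is a nonzero multiple of $\Phi_1$. By \eqref{short}, the element
\[
\int\theta\theta^1\theta^2\,\delta\theta^1=-\int\theta\theta^1\theta^3\,\delta\theta
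\]
is a nonzero class in $\vbh^4_4$, while $\bh^4_4=0$. Up to sign, it corresponds to the derivation $u\mapsto\theta\theta^1\theta^3$, $\theta\mapsto0$.
\end{Ex}

\subsection{Differential degree one}\label{deg1}

\begin{proof}[Proof of Theorem \ref{thpos} for $d=1$]
Let $V\subset\E_0$ be the kernel of $D_0$, described in Lemma \ref{single}. Then $D_1V\subset H_1$, and we first compute the initial data of these classes.

An element $\gamma\in V$ is obtained from a function $F\in C^\infty(U,W)$ with $(\p_i+A_i)F=0$ for all $i$, by replacing the $\beta_i$ with their values at $\la=\infty$. Hence $\gamma-F\in K'_0$, and $D_1\gamma=D\gamma$ is cohomologous in $K'$ to $DF=\sum_je_jB_jF$. So its initial data are $B_jF|_{\ell_j}$. If they all vanish at $a$, then \eqref{B} shows that $F(a)$ contains no $\theta_j$ or $\beta_j$, and $\gamma$ is a constant. We conclude that
\begin{equation}\label{inj}
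\text{the values at $a$ of the initial data of $D_1\gamma$ determine $\gamma\in V$ modulo $\R$.}
\end{equation}

Next we construct an exact sequence
\begin{equation}\label{one}
0\to H^{k,p}_1\xrightarrow{\ \int\ }\bar H^{k,p}_1\to H^{k,p+1}_1/D_1V^{k,p}\to0 .
\end{equation}
By Lemma \ref{single}, an element of $\bar H^{k,p}_1$ has a density $\omega$ with $D_0\omega=0$, and this density is unique up to $\p_xV^{k,p}$. Write $D_1\omega=\p_x\omega'$. Then $\omega'\in H_1^{k,p+1}$, and its class modulo $D_1V^{k,p}$ is well defined. This is the second map in \eqref{one}, and its kernel is the image of $H_1^{k,p}$.

The second map is surjective. Indeed, for $\omega'\in H^{k,p+1}_1$, Proposition \ref{dens} ii) gives $\p_x\omega'=D_1D_0\gamma$ for some $\gamma$, and we can take $\omega=D_0\gamma$. The first map is injective. Indeed, if $\p_x\gamma\in H_1$, then $\gamma\in V$ and $D_1\gamma=0$, so $\gamma$ is constant by \eqref{inj}.

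Trivialize the bundles in Proposition \ref{dens} i), so that the initial data of $H_1^{k,p+1}$ consist of $\mu_k(p)$ scalar functions on each line $\ell_j$. By \eqref{inj}, we can select some of these functions whose values at $a$ are linear coordinates on the finite dimensional space $D_1V^{k,p}$. Replacing the selected functions by their derivatives gives a surjection $H_1^{k,p+1}\to\G^{\mu_k(p)}$. Each class modulo $D_1V^{k,p}$ has a unique representative whose selected functions vanish at $a$, and the surjection is bijective on such representatives. Thus the last term of \eqref{one} is isomorphic to $\G^{\mu_k(p)}$.

A splitting of \eqref{one} now gives $\bar H_1^{k,p}\cong\G^{\mu_k(p-1)+\mu_k(p)}$. By Pascal's rule and the identity $\nu_k(n)=\nu_k(n-1)+\nu_{k-1}(n)$,
\[
\mu_k(p-1)+\mu_k(p)=\nu_k(n)\binom{n+1}{p-k}-\nu_k(n-1)\binom n{p-k}=r_k(p,1).\qedhere
\]
\end{proof}

\section{The cohomology groups of differential degree zero}\label{zero}

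\begin{proof}[Proof of Theorem \ref{thzero}]
An element of $\bar H^{k,p}_0$ is a form $\omega\in\E_0^{k,p}$ with $D\omega=\p_x\gamma$ for some $\gamma\in\E_0[\la]$. Note that $D\gamma=0$. Fix $j$. By \eqref{hhat}, both $\gamma$ and $\omega-\hat h\gamma$ are cocycles of $\hat K_j$ of degree zero. By Lemma \ref{scalar} and Proposition \ref{local}, they are combinations of $1$, $c^m$ and $c^m\tau$ with coefficients in $\M_j$. Modulo $w$ we have $c\equiv\zeta\phi\xi$ and $c^2\equiv c\tau\equiv0$. Hence
\begin{equation}\label{modw}
\omega\equiv Z_0+\zeta\xi\,(Z_1+\phi Z_2)\pmod w,\qquad Z_0,Z_1,Z_2\in\M_j .
\end{equation}

We have $\p/\p\xi=\sum_i(\p w/\p u^i)\,\p/\p\,\delta\theta_i$. Modulo $w$, the derivative $\p w/\p u^i$ vanishes for $i\neq j$ and is a unit for $i=j$. So $\p/\p\xi$ and $\zeta$ become invertible multiples of $\p/\p\,\delta\theta_j$ and $\delta u^j$. Since $\omega$ does not depend on $\la$, \eqref{modw} yields
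\begin{equation}\label{cond}
\diff\omega{\,\delta\theta_j}\in\delta u^j\,\E_0,\qquad\frac{\p^2\omega}{(\p\,\delta\theta_j)^2}=0\qquad\text{for all }j.
\end{equation}
If $k=0$, then $\omega\equiv Z_0$, and the same argument with $\p/\p\phi$ shows that $\omega$ contains no $\theta_j$. Thus $p=0$ and $\omega\in\mathcal C$.

Let $k\geq1$ and $\omega\neq0$. By \eqref{cond}, $\omega$ lies in the ideal generated by the $\delta u^i$. Now use flat coordinates $v^\alpha$ of $\eta$. We have $D_0\omega=\p_x\gamma_0$ with $\gamma_0\in V$, so \eqref{hom} gives $\omega=\gamma_1+h\gamma_0$ with $\gamma_1\in V$. Modulo the $\delta v^\alpha$, this reads
\[
\gamma_1+\sum_\alpha\ve_\alpha v^\alpha\diff{\gamma_0}{\sigma_\alpha}=0 .
\]
The functions $1,v^1,\dots,v^n$ are linearly independent. Therefore $\gamma_1=0$, and $\gamma_0$ is a polynomial of degree $k$ in the $\delta\sigma_\alpha$ alone. It follows that $p=k-1$ and
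\[
\omega=-\sum_\alpha\ve_\alpha\,\delta v^\alpha\diff{\gamma_0}{\,\delta\sigma_\alpha}.
\]
Modulo terms quadratic in $\delta u$ we can write $\omega\equiv\sum_i\delta u^i\,\omega_i$, where the $\omega_i$ are polynomials of degree $k-1$ in $\delta\theta$, not all zero. By \eqref{cond}, $\omega_i$ depends only on $\delta\theta_i$ and has degree at most one. Hence $k\leq2$.

If $k=1$, then $\omega=\delta v$ for a function $v$, and $\delta D_b\int v=0$ for $b=0,1$. The map $\delta$ is injective on $\bE^{0,1}$, because $F=\int\sum_i\theta_i\,\delta F/\delta\theta_i$ for $F$ in this space. So $v\in\mathcal C$. Conversely, it is clear that $\delta\mathcal C\subset\bar H_0^{1,0}$.

If $k=2$, then $\omega=\sum\kappa_\alpha^\beta\,\delta v^\alpha\delta\sigma_\beta$ with a constant matrix $\kappa$. This matrix defines a tensor that is parallel for $\eta$, and we have just seen that it is diagonal in the canonical coordinates. Its diagonal entries $\kappa_i$ are eigenvalues of a constant matrix, so they are constant. Parallelism and \eqref{chr} give $(\kappa_i-\kappa_l)\,\p_lf^i=0$, so $\kappa_i$ depends only on the equivalence class $E$ of $i$.

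The pencil is the direct sum of pencils in the variables $(u^i)_{i\in E}$. Choosing the flat coordinates compatibly with this decomposition, we get $\omega=\sum_E\kappa_E\varpi_E$. Conversely, the contraction of $\int\varpi_E$ with $D_b$ equals, up to sign, $\delta$ of the corresponding summand of $P_b$. By Cartan's formula, $D_b\int\varpi_E=0$.
\end{proof}

Theorem \ref{main} now follows by putting $k=0$ and $k=1$ in Theorems \ref{thpos} and \ref{thzero}.

\section{Conclusion}\label{con}

We have determined the bihamiltonian cohomology of variational forms of every degree for a semisimple bihamiltonian structure of hydrodynamic type. The number of functional parameters of each group depends only on $n$ and the degrees. The particular pencil enters the answer only in degree $d=0$, through its common Casimirs and its decomposition into irreducible summands. For $n=1$ and $k=0$ we recover the result of \cite{CPS1}, and for $(p,d)=(2,3)$ we recover the central invariants of \cite{LZ05,DLZ,LWZ1}.

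Our results are local. The product shape of $U$ is used in Proposition \ref{fuchs} and in the description by initial data. We do not claim the same formulae on an arbitrary convex domain, which is the setting of \cite{CKS}. We have also not computed the bracket that the commutator of derivations induces on $\vbh$. Finally, it would be interesting to interpret the classes in $\vbh^p_4$, which have no counterpart among local functionals, in terms of integrable hierarchies.

\end{document}
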